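\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\A{{\mathbb A}}
\def\Gr{{\mathcal G}}
\def\tp{{\mathrm{top}}}
\DeclareMathOperator{\Prep}{Prep}
\DeclareMathOperator{\supp}{supp}

\title[Common zeros via orthogonality]{Common zeros of iterated morphisms via orthogonality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37P05, 37P30, 37F80}
\keywords{arithmetic dynamics, compositional independence, free semigroup, equilibrium measure, orthogonal polynomials}

\begin{document}

\begin{abstract}
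Noytaptim and Zhong showed that the common zeros of iterates of two compositionally independent regular polynomial skew products are not Zariski dense, by way of a Tits alternative for such maps. We give a short proof of both results, in which an orthogonality relation for the equilibrium measure takes the place of Ritt's theory and of the stable manifolds used later by Y.~Zhang. We also reprove their theorem for endomorphisms on $(\P^1)^r$, and we show by an example over $\Q$ that their statement for H\'enon type maps is false.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ and $G$ be dominant endomorphisms of a variety $X$, and let $\langle F,G\rangle$ be the semigroup they generate under composition. They are \emph{compositionally independent} if distinct words in $F$ and $G$ always define distinct maps. We write $F^n$ for the $n$th iterate of $F$, and $\Prep(F)$ for the set of complex points with finite forward orbit. The subject of this article is a question of Hsia and Tucker.

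\begin{quest}\label{quest:HT}\cite[Question 19]{HT17}
Suppose that $F$ and $G$ are compositionally independent and that $C:X\to X$ is a morphism, all over $\C$. Do the solutions of $F^n(p)=G^n(p)=C(p)$, taken over all $n\geq1$, lie in a proper closed subset of $X$?
\end{quest}

This is a dynamical version of the bounds for $\gcd(a^n-1,b^n-1)$ found by Bugeaud--Corvaja--Zannier \cite{BCZ03} for integers and by Ailon--Rudnick \cite{AR04} for polynomials. In dimension one the answer is affirmative apart from certain pairs of M\"obius maps \cite{HT17,NZa,YaZh26}. In higher dimension, Noytaptim and Zhong \cite{NZ} studied three classes of maps over a number field $K$, allowing two different exponents. Accordingly we put
$$Z(F,G,C)=\{p\in X(\overline K): F^m(p)=G^n(p)=C(p)\text{ for some }m,n\geq1\}.$$
Our main purpose is a short proof of their theorem on the third class, skew products, which takes up most of their paper. We go through the classes in turn.

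A map of \emph{H\'enon type} is a finite composition of automorphisms $(x,y)\mapsto(y,P(y)-\delta x)$ with $\deg P\geq2$ and $\delta\neq0$. According to \cite[Theorem 1.2]{NZ}, the set $Z(f,g,c)$ is not Zariski dense when $f$ and $g$ are compositionally independent maps of H\'enon type and $c$ is not an iterate of either. That statement cannot be reproved, because it is false.

\begin{thm}\label{thm:henon}
Let $P(y)=(y^3-y)/3$ and
$$f(x,y)=(y,x+P(y)),\qquad g(x,y)=(y,x-P(y)),\qquad c(x,y)=(y,x).$$
Then $f$ and $g$ are compositionally independent, $c$ is not an iterate of either, and the points $p\in\A^2(\overline\Q)$ with $f^m(p)=g^m(p)=c(p)$ for some $m\geq1$ are Zariski dense.
\end{thm}

The second class consists of the maps acting coordinatewise on $(\P^1)^r$.

\begin{thm}[{cf. \cite[Theorem 1.3]{NZ}}]\label{thm:split}
Let $F=(f_1,\dots,f_r)$ and $G=(g_1,\dots,g_r)$, where the $f_i$ and $g_i$ are rational functions of degree at least $2$ over a number field $K$. Suppose that $F$ and $G$ are compositionally independent. Let $C$ be an endomorphism of $(\P^1)^r$ over $K$ which is not an iterate of $F$ or of $G$. Then $Z(F,G,C)$ is not Zariski dense in $(\P^1)^r$.
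\end{thm}

We come to the third class and to the main theorem.

\begin{defn}
For a polynomial map $F:\C^k\to\C^k$ of degree $d\geq2$, let $F_\tp$ be its homogeneous part of degree $d$. The map $F$ is \emph{regular} if $F_\tp$ vanishes only at the origin, that is, if $F$ extends to an endomorphism of $\P^k$. A \emph{regular polynomial skew product} is a regular map of $\C^2$ which has the form $(p(x),q(x,y))$ in some affine coordinates. These coordinates may depend on the map.
\end{defn}

\begin{thm}[{cf. \cite[Theorem 1.6]{NZ}}]\label{thm:main}
Let $F$ and $G$ be compositionally independent regular polynomial skew products over a number field $K$. Let $C:\A^2\to\A^2$ be a morphism over $K$ which is not an iterate of $F$ or of $G$. Then $Z(F,G,C)$ is not Zariski dense in $\A^2$.
\end{thm}

In \cite{NZ} the last two theorems are worded for some pair $(m,n)$, but the proofs there concern the union over all pairs. We prove this stronger form, and we drop the assumption that the degrees are equal. The proof of Theorem \ref{thm:main} has four steps. Assume that $Z(F,G,C)$ is Zariski dense.
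\begin{enumerate}
\item[\textbf{(I)}] It contains a generic sequence which is small for both canonical heights.
\item[\textbf{(II)}] Arithmetic equidistribution gives $\Prep(F)=\Prep(G)$.
\item[\textbf{(III)}] Any two elements of $\langle F,G\rangle$ of equal degree differ by an affine map preserving this set.
\item[\textbf{(IV)}] By Northcott's theorem only finitely many affine maps occur, so two distinct words agree.
\end{enumerate}
Steps (I) and (II) are standard, and rest on the same theorems of Yuan and Yuan--Zhang as in \cite{NZ}. The difficulty has been to pass from $\Prep(F)=\Prep(G)$ to a relation. Our tool for this is Lemma \ref{lem:orth}. The coordinates of a regular map of degree $d$ are orthogonal, for its equilibrium measure, to all polynomials of degree less than $d$ and mean zero. So if two maps have the same measure and the same leading part, their difference is orthogonal to itself. Steps (III) and (IV) work over $\C$, and give the Tits alternative of Noytaptim and Zhong in a sharper form.

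\begin{thm}[{cf. \cite[Theorem 1.7, Corollary 4.16]{NZ}}]\label{thm:tits}
Let $F$ and $G$ be regular polynomial skew products over $\C$.
\begin{enumerate}
\item If $\Prep(F)=\Prep(G)$, there is an integer $M$ such that $\langle F,G\rangle$ has at most $M$ elements of each degree. In particular, it has no non-abelian free subsemigroup.
\item If $\Prep(F)\neq\Prep(G)$, then $F^2$ and $G^2$ are compositionally independent.
\end{enumerate}
\end{thm}

We know of two earlier ways to get a relation from $\Prep(F)=\Prep(G)$. The second is due to Y.~Zhang, whose results \cite[Theorems 1.7 and 1.9]{Zh26} are more general than Theorem \ref{thm:main}: they cover all regular maps of $\C^2$ with complex coefficients. The table lists the main tools of each argument, beyond the basic theory of heights and Green functions.

\begin{center}
\medskip
\begin{tabular}{|l|p{9.3cm}|}
\hline
\cite{NZ} & Ritt's decomposition theorem on periodic fibers, specialization, the classification of polynomials sharing a Julia set (with separate power and Chebyshev cases), the Tits alternative on $\P^1$\\
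\hline
\cite{Zh26} & Pesin stable manifolds at infinity, the laminar structure of the Green current, the Tits alternative on $\P^1$\\
\hline
Section \ref{sec:tits} & Liouville's theorem and one inner product\\
\hline
\end{tabular}
\medskip
\end{center}

The proof of Theorem \ref{thm:main} consists of \S\ref{subsec:heights} and Sections \ref{sec:tits} and \ref{sec:skew}. No result of \cite{NZ}, \cite{Zh26} or \cite{BHPT} is used anywhere in the article.

\section*{Acknowledgements}
Steps (I) and (II) follow \cite{HT17,NZ}. The statement of Lemma \ref{lem:orth} is due to Beardon \cite{Be92} for $k=1$ and to Zhang \cite[Theorem 1.2]{Zh26} for $k\geq2$, and Ueno \cite{Ue10} has related results for skew products. Our contribution is its proof, which carries to several variables the orthogonality found by Barnsley, Geronimo and Harrington \cite{BGH82} for one-variable polynomials. Zhang also works first on the line at infinity and then in the plane. The use of Northcott's theorem to limit the size of a semigroup comes from Bell, Huang, Peng and Tucker \cite{BHPT}, as does Theorem \ref{thm:tits}(2), which we prove by contractions as Beaumont \cite{Bea25} does. Lemma \ref{lem:levin} and the idea of its proof are due to Levin \cite{Le90}; see also \cite{Ye15}. Theorem \ref{thm:henon} draws on the role of reversing involutions in \cite{DF17} and on the $p$-adic horseshoes of \cite{WS98,ADP18}.

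\section{Arithmetic dynamics of H\'enon type maps}

\begin{proof}[Proof of Theorem \ref{thm:henon}]
A word of length $n\geq 1$ in $f$ and $g$ sends $(x_0,x_1)$ to $(x_n,x_{n+1})$, where $x_{j+1}=x_{j-1}+\epsilon_jP(x_j)$ and the sign $\epsilon_j$ records the $j$th map applied. It has degree $3^n$, so it is not $c$. The leading form of $x_{n+1}$ is $\epsilon_n/3$ times the cube of that of $x_n$. Hence the map determines both $n$ and $\epsilon_n$. Cancelling the last automorphism applied and using induction, we see that $f$ and $g$ are compositionally independent.

A direct computation gives $g=c\circ f^{-1}\circ c$, and $c$ is an involution. So if $f^m(p)=c(p)$, then
$$g^m(p)=c\big(f^{-m}(c(p))\big)=c(p).$$
It remains to show that the solutions of $f^m(p)=c(p)$, $m\geq1$, are Zariski dense.

Let $k\geq2$ and $m=2k$. Take unknowns $x_1,\dots,x_{m-1}$, put $x_m=x_1$ and $x_0=x_{m+1}=(x_2+x_{m-1})/2$, and consider the system
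\begin{equation}\label{eq:horseshoe}
x_j^3-x_j=3(x_{j+1}-x_{j-1}),\qquad 1\leq j\leq m-1.
\end{equation}
The corresponding equation for $j=m$ is the same as the one for $j=1$. Thus for any solution, the point $p=(x_0,x_1)$ satisfies $f^m(p)=(x_m,x_{m+1})=c(p)$. Modulo $3$ the system reads $x_j^3=x_j$, with Jacobian matrix $-I$. By Hensel's lemma, each of the $3^{2k-1}$ vectors in $\mathbb F_3^{m-1}$ lifts to a solution of \eqref{eq:horseshoe} in $\Z_3^{m-1}$. These solutions are isolated, hence algebraic.

For $a\in\Z_3$, the class of $a$ modulo $3^i$ determines $P(a)$ modulo $3^{i-1}$. Suppose that we know $p$ modulo $3^k$. Running the recursion $x_{j+1}-x_{j-1}=P(x_j)$ forwards from $(x_0,x_1)$, we find $x_1,\dots,x_k$ modulo $3$. Running it backwards from $(x_m,x_{m+1})=(x_1,x_0)$, we find $x_{m-1},\dots,x_{k+1}$ modulo $3$. Therefore our points $p$ occupy $3^{2k-1}$ of the $3^{2k}$ classes modulo $3^k$. This holds for every $k\geq2$, so the closure in $\Z_3^2$ of all these points has Haar measure at least $1/3$. The $\Z_3$-points of an algebraic curve have measure zero, so no curve contains them all.
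\end{proof}

\begin{rmk}
The step that fails in \cite{NZ} is Proposition 2.4, whose proof uses $\tilde h_f\circ f^n=d^n\tilde h_f$. The height $\tilde h_f$ is built from the forward and backward Green functions of $f$, and composition with $f^n$ multiplies the backward one by $d^{-n}$.
\end{rmk}

\section{Arithmetic dynamics of endomorphisms on $(\P^1)^r$}

\subsection{Height functions and equidistribution}\label{subsec:heights}
Let $K\subset\C$ be a finitely generated field. Let $h$ be the Weil height on $\P^k(\overline K)$ if $K$ is a number field, and Moriwaki's height for a big polarization in general. An endomorphism $F$ of $\P^k$ over $K$ of degree $d\geq2$ has a canonical height $\hat h_F\geq0$, with the following properties \cite{CS93,Mo00}.
\begin{enumerate}
\item[(H1)] $\hat h_F=h+O(1)$ and $\hat h_F\circ F=d\,\hat h_F$.
\item[(H2)] All preperiodic points of $F$ lie in $\P^k(\overline K)$, and they are exactly the zeros of $\hat h_F$. Only finitely many of them lie in $\P^k(K)$ (Northcott's theorem).
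\end{enumerate}
On $(\P^1)^r$ we let $h$ be the sum of the heights of the coordinates, and for $F=(f_1,\dots,f_r)$ we put $\hat h_F(x_1,\dots,x_r)=\sum\hat h_{f_i}(x_i)$.

For the rest of this section $K$ is a number field. A sequence of algebraic points is \emph{generic} if each proper closed subvariety contains only finitely many of its terms.

\begin{lem}\label{lem:small}
Let $F,G,C$ be as in Theorem \ref{thm:split} or Theorem \ref{thm:main}. If $Z(F,G,C)$ is Zariski dense, there is a generic sequence $(p_j)$ with $\hat h_F(p_j)\to0$ and $\hat h_G(p_j)\to0$.
\end{lem}

\begin{proof}
There are only countably many subvarieties over $\overline K$, so $Z(F,G,C)$ contains a generic sequence $(p_j)$. Say $F^{m_j}(p_j)=C(p_j)$. Each set $\{F^m=C\}$ is closed and proper, so $m_j\to\infty$. In both settings $\hat h_F\circ F\geq2\hat h_F$, and $h\circ C\leq ah+O(1)$ for some $a>0$. Hence
$$2^{m_j}\hat h_F(p_j)\leq\hat h_F(C(p_j))\leq a\,\hat h_F(p_j)+O(1),$$
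and $\hat h_F(p_j)\to0$. The same argument applies to $G$.
\end{proof}

On $\P^k$, the height $\hat h_F$ comes from an adelic family of continuous semipositive metrics on $\mathcal O(1)$, one for each place $v$ of $K$ \cite{Zh95}. Let $\mu_{F,v}$ be the Monge--Amp\`ere measure of the metric at $v$. At the place given by $K\subset\C$, this is the equilibrium measure $\mu_F$. We quote two theorems.
\begin{enumerate}
\item[(E1)] \cite[Theorem 3.1]{Yu08} If $(p_j)$ is generic and $\hat h_F(p_j)\to0$, then the Galois orbits of the $p_j$ equidistribute to $\mu_{F,v}$ for every $v$.
\item[(E2)] \cite[Corollary 2.2]{YZ17} At any place, two continuous semipositive metrics on $\mathcal O(1)$ with the same Monge--Amp\`ere measure differ by a constant factor.
\end{enumerate}

\begin{prop}\label{prop:equal}
Let $F$ and $G$ be endomorphisms of $\P^k$ over $K$ of degree at least $2$. If $\hat h_F$ and $\hat h_G$ both tend to $0$ along some generic sequence, then $\mu_F=\mu_G$ and $\Prep(F)=\Prep(G)$.
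\end{prop}

\begin{proof}
By (E1), $\mu_{F,v}=\mu_{G,v}$ for all $v$. By (E2), summed over $v$, the function $\hat h_F-\hat h_G$ is constant. It tends to $0$ along the sequence, so it is $0$. Now apply (H2).
\end{proof}

\subsection{A relation between endomorphisms on $(\P^1)^r$}
The equilibrium measure of a rational function $f$ of degree at least $2$ has no atoms, its support is the Julia set $J(f)$, and $f^*\mu_f=(\deg f)\mu_f$ \cite{Ly83}.

\begin{lem}[Levin]\label{lem:levin}
Let $\mu$ be a probability measure on $\P^1(\C)$ without atoms. Let $u$ and $v$ be non-constant rational functions with $u^*\mu=(\deg u)\mu$ and $v^*\mu=(\deg v)\mu$. If $u$ and $v$ have a common fixed point $a\in\supp\mu$, then they commute.
\end{lem}

\begin{proof}
If $u'(a)=0$, the images $u^n(D)$ of a small disc $D$ around $a$ shrink to $a$. Since $u_*\mu=\mu$, we would get $\mu(D)\leq\mu(u^n(D))\to0$, contrary to $a\in\supp\mu$. So $u'(a)\neq0$, and likewise $v'(a)\neq0$. The germ $\gamma=(v\circ u)^{-1}\circ(u\circ v)$ at $a$ is therefore defined, and $\gamma'(a)=1$. It preserves $\mu$, because $u\circ v$ and $v\circ u$ both multiply the measure of sets near $a$ by $\deg u\cdot\deg v$.

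Suppose that $\gamma\neq\mathrm{id}$. By the Leau--Fatou flower theorem \cite[\S10]{Mi06}, some punctured neighborhood of $a$ is covered by finitely many arbitrarily small petals $\Omega$, each mapped into itself by $\gamma$ or by $\gamma^{-1}$ with all orbits tending to $a$. For every neighborhood $N$ of $a$,
$$\mu(\Omega)=\lim_{n\to\infty}\mu\{z\in\Omega:\gamma^{\pm n}(z)\in N\}\leq\mu(N).$$
Thus $\mu(\Omega)=0$ for each petal, again contrary to $a\in\supp\mu$.
\end{proof}

\begin{prop}\label{prop:splitrel}
Let $F=(f_1,\dots,f_r)$ and $G=(g_1,\dots,g_r)$ be defined over $K$, with all degrees at least $2$. If $\mu_{f_i}=\mu_{g_i}$ and $\Prep(f_i)=\Prep(g_i)$ for all $i$, then two distinct words in $F$ and $G$ of the same length define the same map.
\end{prop}

\begin{proof}
Enlarge $K$ so that each $f_i$ has a repelling periodic point in $\P^1(K)$. Then
$$O=\prod_{i=1}^r\big(\Prep(f_i)\cap J(f_i)\cap\P^1(K)\big)$$
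is non-empty, is finite by (H2), and is mapped into itself by $F$ and by $G$. So two distinct words $U$ and $V$ of the same length agree on $O$. After replacing both by a suitable common power, they fix a common point of $O$. Lemma \ref{lem:levin}, applied in each coordinate, gives $U\circ V=V\circ U$, and the two sides are distinct words.
\end{proof}

\subsection{Common zeros on $(\P^1)^r$}
\begin{proof}[Proof of Theorem \ref{thm:split}]
Suppose that $Z(F,G,C)$ is Zariski dense, and take $(p_j)$ from Lemma \ref{lem:small}. The $i$th coordinates of the $p_j$ form a generic sequence in $\P^1$ along which $\hat h_{f_i}$ and $\hat h_{g_i}$ tend to $0$. Propositions \ref{prop:equal} and \ref{prop:splitrel} now contradict the independence of $F$ and $G$.
\end{proof}

\section{Tits' alternative for regular polynomial skew products}\label{sec:tits}

\subsection{Green's functions}
Let $F$ be a regular map of $\C^k$ of degree $d$. Then $\|F(z)\|\asymp\|z\|^d$ for large $z$, and every point has $d^k$ preimages counted with multiplicity. In this section $\Prep(F)$ is taken in $\C^k$. Put
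$$\Gr_F=\lim_{n\to\infty}d^{-n}\log^+\|F^n\|,\qquad \rho_F=\lim_{n\to\infty}d^{-n}\log\|F_\tp^n\|,\qquad \mu_F=(dd^c\Gr_F)^k.$$
We use five standard facts. For the first three see \cite{BJ00,Si99}.
\begin{enumerate}
\item[(G1)] $\Gr_F$ is continuous and plurisubharmonic. It is the only function of the form $\log^+\|z\|+O(1)$ with $\Gr_F\circ F=d\,\Gr_F$.
\item[(G2)] For $z\neq0$ we have $\rho_F(z)=\lim_{t\to\infty}(\Gr_F(tz)-\log|t|)=\log\|z\|+O(1)$.
\item[(G3)] $\mu_F$ is a compactly supported probability measure which gives no mass to proper algebraic subsets, and $F^*\mu_F=d^k\mu_F$. The last identity means that, for continuous $\psi$,
$$\int\psi\,d\mu_F=\int T_F\psi\,d\mu_F,\qquad\text{where}\quad T_F\psi(w)=d^{-k}\sum_{F(z)=w}\psi(z).$$
\item[(G4)] The closure of the set of periodic points of $F$ contains $\supp\mu_F$ \cite{BD99}.
\item[(G5)] (Domination principle \cite[Lemma 6.5]{BT88}.) Let $\phi$ and $\psi$ be plurisubharmonic functions of the form $\log^+\|z\|+O(1)$. If $\phi\leq\psi$ on the support of $(dd^c\psi)^k$, then $\phi\leq\psi$ on $\C^k$.
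\end{enumerate}

\begin{lem}\label{lem:green}
Let $F$ and $G$ be regular maps of $\C^k$ with $\Prep(F)=\Prep(G)$. Then $\Gr_U$, $\rho_U$ and $\mu_U$ are the same for all $U\in\langle F,G\rangle$.
\end{lem}

\begin{proof}
The function $\Gr_G$ vanishes on $\Prep(F)$, hence on $\supp\mu_F$ by (G4). So $\Gr_G\leq\Gr_F$ by (G5), and $\Gr_G=\Gr_F$ by symmetry. It follows that $\Gr_F\circ U=(\deg U)\Gr_F$, so $\Gr_U=\Gr_F$ by (G1). Finally, $\Gr_U$ determines $\mu_U$ and, by (G2), also $\rho_U$.
\end{proof}

\subsection{Orthogonality}
The next lemma is the heart of the proof.

\begin{lem}\label{lem:orth}
Let $U$ and $V$ be regular maps of $\C^k$ of the same degree $d$, with $\mu_U=\mu_V=\mu$. Suppose that $V_\tp=L\circ U_\tp$ for some $L\in\mathrm{GL}_k(\C)$, as is automatic when $k=1$. Then $V=A\circ U$ for an affine automorphism $A$.
\end{lem}

\begin{proof}
Let $P$ be a polynomial with $\deg P<d$ and $\int P\,d\mu=0$. The function $T_UP$ is continuous, and holomorphic off the critical values of $U$, so it is entire. For large $w$, every solution of $U(z)=w$ has $\|z\|=O(\|w\|^{1/d})$, so $T_UP(w)=O(\|w\|^{(d-1)/d})$. By Liouville's theorem $T_UP$ is constant, and by (G3) the constant is $\int P\,d\mu=0$. Applying (G3) again, we get for each coordinate $U_i$ of $U$
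$$\int P\,\overline{U_i}\,d\mu=\int T_UP(w)\,\overline{w_i}\,d\mu(w)=0.$$
The same holds for $V$. Thus $P$ is orthogonal in $L^2(\mu)$ to $1$, to every $U_i$ and to every $V_i$.

Choose $b\in\C^k$ so that $V-L\circ U-b$ has integral zero, and let $P$ be any coordinate of this map. Then $\deg P<d$, and $P$ is a linear combination of $1$, the $U_i$ and the $V_i$. So $\int|P|^2\,d\mu=0$. Since $\mu$ gives no mass to proper algebraic subsets, $P=0$. Hence $V=L\circ U+b$.
\end{proof}

\subsection{Proof of the alternative}
Two skew products need not preserve the same fibration. We only need their leading parts to do so.

\begin{lem}\label{lem:triangular}
Let $F$ and $G$ be regular polynomial skew products of degrees $d$ and $e$, with $\rho_F=\rho_G=\rho$. Then there is a linear form $\ell\neq0$ such that $\ell\circ F_\tp$ is a constant multiple of $\ell^d$ and $\ell\circ G_\tp$ is a constant multiple of $\ell^e$.
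\end{lem}

\begin{proof}
As $F$ and $G$ are skew products, there are non-zero linear forms $x$ and $y$ which, after scaling, satisfy $x\circ F_\tp=x^d$ and $y\circ G_\tp=y^e$. If they are proportional we are done. Otherwise we take them as coordinates. Then $F_\tp(1,t)=(1,f(t))$ and $G_\tp(s,1)=(g(s),1)$ for polynomials $f$ and $g$ of degrees $d$ and $e$. The definition of $\rho$ gives $\rho(1,t)=\Gr_f(t)$, $\rho(s,1)=\Gr_g(s)$ and $\rho(tz)=\log|t|+\rho(z)$. Therefore
$$\Gr_f(t)=\log|t|+\Gr_g(1/t)\qquad(t\neq0).$$
The Julia set of a polynomial consists of the points near which its Green function is not harmonic, and the Green function vanishes there. So if $t\in J(f)\setminus\{0\}$, then $1/t\in J(g)$, and hence $|t|=1$.

Since $J(f)$ is infinite and $f$-invariant, $|f(t)|=1$ for infinitely many $t$ on the unit circle. The rational function $f(t)\overline{f(1/\bar t)}$ is thus identically $1$, so $f$ has no zero in $\C^*$. Hence $f$ is a multiple of $t^d$, that is, $y\circ F_\tp$ is a multiple of $y^d$. Take $\ell=y$.
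\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tits}]
(1) Put $E=\Prep(F)=\Prep(G)$. By Lemma \ref{lem:green}, all elements of $\langle F,G\rangle$ have the same $\rho$ and $\mu$. Choose linear coordinates $(x,y)$ in which $x$ is the form $\ell$ of Lemma \ref{lem:triangular}. If $U\in\langle F,G\rangle$ has degree $D$, then
$$U_\tp(x,y)=a\,\big(x^D,\ x^Du(y/x)\big)$$
with $a\in\C^*$ and $u$ a polynomial of degree $D$. The identity $\rho\circ U_\tp=D\rho$ gives $\rho(1,u(t))+\log|a|=D\rho(1,t)$. By (G1) and (G2), it follows that
$$\Gr_u(t)=\rho(1,t)-\frac{\log|a|}{D-1}.$$
So $\mu_u=dd^c\rho(1,\cdot)$ does not depend on $U$.

Let $V\in\langle F,G\rangle$ also have degree $D$, and let $v$ be the corresponding polynomial. Lemma \ref{lem:orth} with $k=1$ gives $v=\alpha u+\beta$ with $\alpha\neq0$. Hence $V_\tp=L\circ U_\tp$ for an invertible triangular matrix $L$. Lemma \ref{lem:orth} with $k=2$ now gives
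\begin{equation}\label{eq:affine}
V=A\circ U\qquad\text{for an affine automorphism }A.
\end{equation}

Next we count the possible $A$. By (G3) and (G4), the set $E$ contains three non-collinear points. Let $K$ be a finitely generated field over which these points, $F$ and $G$ are defined. The set $E\cap K^2$ is finite by (H2). Both $F$ and $G$ map $E$ onto $E$, so $A(E)=A(U(E))=V(E)=E$. Moreover $A$ is defined over $K$, since \eqref{eq:affine} is a linear system over $K$ for its coefficients and has only one solution. So $A$ sends our three points into $E\cap K^2$, and it is determined by their images. This leaves at most $M=\#(E\cap K^2)^3$ possibilities for $A$. Fixing $U$, we see that there are at most $M$ elements of degree $D$.

Finally, let $U$ and $V$ be any elements of $\langle F,G\rangle$. The $M+1$ words $U^i\circ V\circ U^{M-i}$, $0\leq i\leq M$, have the same degree, so two of them define the same map. Thus $U$ and $V$ are not compositionally independent.

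(2) Work over a finitely generated field of definition of $F$ and $G$. By (H1) and (H2), $\delta=\sup|\hat h_F-\hat h_G|$ is finite and positive. Let $B_F$ and $B_G$ be the closed balls of radius $\delta/3$ around $\hat h_F$ and $\hat h_G$ for the supremum distance. They are disjoint. The operator $\phi\mapsto(\phi\circ F^2)/\deg(F^2)$ fixes $\hat h_F$ and divides distances by at least $4$, so it maps $B_F\cup B_G$ into $B_F$. The same holds with $F$ and $G$ exchanged.

Hence, for a word $W$ in $F^2$ and $G^2$, the function $(\hat h_F\circ W)/\deg W$ lies in $B_F$ or in $B_G$ according to the rightmost letter of $W$. Two words defining the same map therefore have the same rightmost letter, which can be cancelled because it is surjective. No non-empty word is the identity, so by induction the two words coincide.
\end{proof}

\section{Common zeros of polynomial skew products}\label{sec:skew}

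\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $Z(F,G,C)$ is Zariski dense, and extend $F$ and $G$ to $\P^2$. Lemma \ref{lem:small} provides a generic sequence along which $\hat h_F$ and $\hat h_G$ tend to $0$. Proposition \ref{prop:equal} gives $\Prep(F)=\Prep(G)$. By Theorem \ref{thm:tits}(1), $F$ and $G$ are not compositionally independent, a contradiction.
\end{proof}

\begin{rmk}
The same lemmas prove Theorem \ref{thm:main} for all regular maps $F,G$ of $\A^2$ over a number field, a case of \cite[Theorem 1.9]{Zh26}. If $Z(F,G,C)$ is dense, we get as above that $F$ and $G$ have the same preperiodic points in $\P^2$. Their restrictions to the line at infinity then have the same preperiodic points, and so the same equilibrium measure by Proposition \ref{prop:equal}. Proposition \ref{prop:splitrel} with $r=1$ gives distinct words $U$ and $V$ of equal length which agree on that line. The $2^n$ words of length $n$ in $U$ and $V$ also agree there, so their leading parts are proportional. By Lemmas \ref{lem:green} and \ref{lem:orth}, any two of them are related as in \eqref{eq:affine}. The count following \eqref{eq:affine} shows that they define at most $M$ maps, which gives a relation once $2^n>M$.
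\end{rmk}

\begin{thebibliography}{BGH82}

\bibitem[AR04]{AR04} N. Ailon and Z. Rudnick, \emph{Torsion points on curves and common divisors of $a^k-1$ and $b^k-1$}, Acta Arith. 113 (2004), 31--38.

\bibitem[ADP18]{ADP18} K. Allen, D. DeMark and C. Petsche, \emph{Non-Archimedean H\'enon maps, attractors, and horseshoes}, Res. Number Theory 4 (2018).

\bibitem[BGH82]{BGH82} M. F. Barnsley, J. S. Geronimo and A. N. Harrington, \emph{Orthogonal polynomials associated with invariant measures on Julia sets}, Bull. Amer. Math. Soc. 7 (1982), 381--384.

\bibitem[Be92]{Be92} A. F. Beardon, \emph{Polynomials with identical Julia sets}, Complex Variables Theory Appl. 17 (1992), 195--200.

\bibitem[Bea25]{Bea25} A. Beaumont, \emph{A uniform Tits alternative for endomorphisms of the projective line}, arXiv:2504.14263.

\bibitem[BJ00]{BJ00} E. Bedford and M. Jonsson, \emph{Dynamics of regular polynomial endomorphisms of $\C^k$}, Amer. J. Math. 122 (2000), 153--212.

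\bibitem[BT88]{BT88} E. Bedford and B. A. Taylor, \emph{Plurisubharmonic functions with logarithmic singularities}, Ann. Inst. Fourier 38 (1988), no.~4, 133--171.

\bibitem[BHPT]{BHPT} J. P. Bell, K. Huang, W. Peng and T. J. Tucker, \emph{A Tits alternative for endomorphisms of the projective line}, J. Eur. Math. Soc. 26 (2024), 4903--4922.

\bibitem[BD99]{BD99} J.-Y. Briend and J. Duval, \emph{Exposants de Liapounoff et distribution des points p\'eriodiques d'un endomorphisme de $\C\P^k$}, Acta Math. 182 (1999), 143--157.

\bibitem[BCZ03]{BCZ03} Y. Bugeaud, P. Corvaja and U. Zannier, \emph{An upper bound for the G.C.D. of $a^n-1$ and $b^n-1$}, Math. Z. 243 (2003), 79--84.

\bibitem[CS93]{CS93} G. S. Call and J. H. Silverman, \emph{Canonical heights on varieties with morphisms}, Compositio Math. 89 (1993), 163--205.

\bibitem[DF17]{DF17} R. Dujardin and C. Favre, \emph{The dynamical Manin--Mumford problem for plane polynomial automorphisms}, J. Eur. Math. Soc. 19 (2017), 3421--3465.

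\bibitem[HT17]{HT17} L.-C. Hsia and T. J. Tucker, \emph{Greatest common divisors of iterates of polynomials}, Algebra Number Theory 11 (2017), 1437--1459.

\bibitem[Le90]{Le90} G. M. Levin, \emph{Symmetries on Julia sets}, Mat. Zametki 48 (1990), no.~5, 72--79.

\bibitem[Ly83]{Ly83} M. Lyubich, \emph{Entropy properties of rational endomorphisms of the Riemann sphere}, Ergodic Theory Dynam. Systems 3 (1983), 351--385.

\bibitem[Mi06]{Mi06} J. Milnor, \emph{Dynamics in one complex variable}, third edition, Princeton University Press, 2006.

\bibitem[Mo00]{Mo00} A. Moriwaki, \emph{Arithmetic height functions over finitely generated fields}, Invent. Math. 140 (2000), 101--142.

\bibitem[NZ24a]{NZa} C. Noytaptim and X. Zhong, \emph{A finiteness result for common zeros of iterates}, preprint, 2024.

\bibitem[NZ24b]{NZ} C. Noytaptim and X. Zhong, \emph{Towards common zeros of iterated morphisms}, arXiv:2412.15141, version of December 2024.

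\bibitem[Si99]{Si99} N. Sibony, \emph{Dynamique des applications rationnelles de $\P^k$}, Panor. Synth\`eses 8, Soc. Math. France, 1999, 97--185.

\bibitem[Ue10]{Ue10} K. Ueno, \emph{Symmetries of Julia sets of nondegenerate polynomial skew products on $\C^2$}, Michigan Math. J. 59 (2010), 153--168.

\bibitem[WS98]{WS98} C. F. Woodcock and N. P. Smart, \emph{$p$-adic chaos and random number generation}, Experiment. Math. 7 (1998), 333--342.

\bibitem[YaZ26]{YaZh26} S. Yang and X. Zhong, \emph{Dynamical GCD problems and a variant of the dynamical Mordell--Lang conjecture}, arXiv:2602.18302.

\bibitem[Ye15]{Ye15} H. Ye, \emph{Rational functions with identical measure of maximal entropy}, Adv. Math. 268 (2015), 373--395.

\bibitem[Yu08]{Yu08} X. Yuan, \emph{Big line bundles over arithmetic varieties}, Invent. Math. 173 (2008), 603--649.

\bibitem[YZ17]{YZ17} X. Yuan and S.-W. Zhang, \emph{The arithmetic Hodge index theorem for adelic line bundles}, Math. Ann. 367 (2017), 1123--1171.

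\bibitem[Zh95]{Zh95} S.-W. Zhang, \emph{Small points and adelic metrics}, J. Algebraic Geom. 4 (1995), 281--300.

\bibitem[Zh26]{Zh26} Y. Zhang, \emph{Measure rigidity for regular polynomial endomorphisms and applications}, arXiv:2608.23749.

\end{thebibliography}

\end{document}
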